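# Individually Addressed Entangling Gates at the Speed Limit of a Two-Dimensional Ion Crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional (2D) ion crystals can hold hundreds of qubits, and entangling gates that address one ion at a time have been demonstrated in a crystal of four ions. However, the minimal duration of such a gate in a large crystal has remained unknown. Here we prove that, at fixed laser intensity and gate error, it is of the order of the distance $r$ between the two ions, independently of the ion number. We give a closed-form alternating sequence that reaches this scaling without using the mode spectrum. Its duration grows only as $\ln^{2/3}(1/\varepsilon)$ with the residual excitation $\varepsilon$, and the displacement of the target ions stays bounded as $r$ grows. We further prove that no drive of the two ions has a better scaling in $r$, even with simultaneous beams or outside the Lamb-Dicke regime. Neither result requires a periodic crystal.

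---

Efficient quantum error-correcting codes rely on gates between distant qubits [1]. Trapped ions provide such gates through their shared phonon modes, and 2D crystals of 300 ions have been operated with site-resolved detection [2]. The value of this connectivity depends on how the cost of a gate grows with the size of the crystal and with the distance between the ions.

Hou *et al.* realized individually addressed gates in a 2D crystal of four ions [3]. To avoid the unwanted light spots of crossed acousto-optic deflectors, they introduced a sequence that illuminates the two target ions in turn. Their exact design needs exponentially many segments in the number of modes [4], so for 100 ions they presented a numerically optimized example. Efficient numerical methods exist for large systems [5,6], but they take the full mode spectrum as input. Gates based on local modes avoid this input, provided that each step is faster than the phonon hopping [7].

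Recently, Tang, Duan and Wu applied adiabatic pulses [8], detuned above the center-of-mass (COM) mode, to a simulated crystal of 512 ions [9]. For simultaneous beams with detuning $\delta$ and duration $T$, they estimate an error $\varepsilon=O[(\delta T)^{-5}]$. At large detuning and distance they find a Rabi rate proportional to $\delta r^{3/2}$. Extrapolating these relations to small $\delta$ suggests $T\propto r\varepsilon^{-2/15}$ at fixed intensity. However, this requires control of the modes at the band edge of a nonperiodic crystal, and it leaves open whether other pulses do better.

Existing locality estimates do not settle the question. The inverse-cube estimate for periodic lattices in Ref. [10] has a prefactor that grows exponentially in time, as do general spin-boson Lieb-Robinson bounds [11]. Wu and Duan argued that on a square lattice the inverse-cube decay should hold outside the cone set by the group velocity [12]. Linear light cones for free particles in $D$ dimensions are proved in Ref. [13] for hopping exponents above $D+1$, and a 2D ion crystal lies exactly at this threshold.

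Here we prove matching upper and lower bounds on the gate time. We combine the alternating addressing of Ref. [3] with the band-edge driving of Ref. [9], and obtain a single-beam gate with a guaranteed duration $O[r\ln^{2/3}(1/\varepsilon)]$ in crystals of any size. We then bound the response of one ion to another throughout a linear light cone, which shows that the scaling in $r$ is optimal. All results are analytical.

*Theoretical setup.* Consider $N$ ions of mass $M$ at positions $x_1,\dots,x_N$ in a plane, with transverse trap frequency $\omega_0$. We set $\hbar=1$, measure lengths in units of the smallest ion spacing $d$, and write $r_{pq}=|x_p-x_q|$. The drumhead frequencies $\omega_k$ and the real mode vectors $b_{pk}$ are the eigenvalues and eigenvectors of the positive matrix $W$ defined by

$$
W^2=\omega_0^2-2\omega_0JL,\qquad (Lu)_p=\sum_{q\ne p}\frac{u_p-u_q}{r_{pq}^3}.\tag{1}
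$$

Here $J=e^2/(8\pi\epsilon_0M\omega_0d^3)$ is the phonon hopping rate. We label the target ions by $i$ and $j$, and set $r=r_{ij}$ and $B=\max_pL_{pp}$. We make two assumptions throughout.

- **(A) Stability.** $\omega_0\ge5BJ$.
- **(B) No large voids near the targets.** For some $\kappa\in(0,1]$, every ion within $\kappa r$ of a target has at least $\kappa R^2$ ions, itself included, within each distance $R\le\kappa r$.

A triangular lattice has $B<11.1$. For ${}^{171}\mathrm{Yb}^+$ with $d=5\,\mu$m and $\omega_0=2\pi\times2.284\,$MHz, as in Ref. [3], we have $J\approx2\pi\times36\,$kHz, so such a lattice satisfies (A) at any size. Assumption (B) holds with a fixed $\kappa$ for all pairs in a disc-shaped piece of this lattice. It also allows vacancies, dislocations and a varying density. We write $X\lesssim Y$ if $X\le CY$ with a constant $C$ that depends only on $\kappa$.

Spin-dependent forces on the targets give the interaction-picture Hamiltonian

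$$
H=\sum_{l=i,j}f_l(t)\sigma_x^l\,\hat y_l(t),\qquad 
\hat y_l(t)=\sum_kb_{lk}\sqrt{\frac{\omega_0}{\omega_k}}\left(\hat a_ke^{-\mathrm i\omega_kt}+\mathrm{h.c.}\right).\tag{2}
$$

The forces obey $|f_l|\le g$, where $g=\eta\Omega_{\max}$ is the product of the COM Lamb-Dicke parameter and the peak Rabi rate. We keep the counter-rotating terms. Up to a global phase, the evolution is $\exp[\sum_{lk}\sigma_x^l(\alpha_{lk}\hat a_k^\dagger-\mathrm{h.c.})+\mathrm i\Theta\sigma_x^i\sigma_x^j]$ [10], where

$$
\alpha_{lk}=-\mathrm ib_{lk}\sqrt{\frac{\omega_0}{\omega_k}}\int f_le^{\mathrm i\omega_kt}dt,\qquad
\Theta=\iint f_i(t)f_j(t')S_{ij}(|t-t'|)\,dt\,dt'.\tag{3}
$$

The response matrix is $S(t)=\omega_0W^{-1}\sin Wt$, and $[\hat y_i(t),\hat y_j(t')]=-2\mathrm iS_{ij}(t-t')$.

We want $|\Theta|=\pi/4$ and a residual excitation $\sum_{lk}|\alpha_{lk}|^2\le\varepsilon$. For thermal modes with mean occupations at most $\bar n$, the inequality $|e^{\mathrm ix}-1|\le|x|$ then bounds the worst-case infidelity by $2(2\bar n+1)\varepsilon$.

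*Individually addressed gates at any distance.* Our first result is a guarantee for the alternating gate.

**Theorem 1.** *Let $g>0$, $0<\varepsilon<1$ and $K_*=\ln[(2+g/J)/\varepsilon]+(J/g)^2$. There is a constant $C_0(\kappa)$ such that, whenever $\omega_0r\ge C_0(K_*g^2J)^{1/3}$, a sequence that never drives both ions at once achieves $\Theta=-\pi/4$ and residual excitation at most $\varepsilon$ in a time*

$$
T\lesssim\frac{r\,K_*^{2/3}}{(g^2J)^{1/3}}.\tag{4}
$$

*The number of segments is $\lesssim JT+K_*$. The spin-dependent shifts of $\hat y_i$ and $\hat y_j$ are $\lesssim g/J$ at all times.*

The condition on $\omega_0r$ says that the detuning is small compared with the trap frequency. It holds automatically for distant ions.

The sequence uses an integer $K$ of order $K_*$ and two constants $c_1$ and $\Lambda$, which are fixed in Supplementary Information. We set

$$
\delta=(c_1Kg^2J)^{1/3}/r,\qquad \mu=\omega_0+2\delta,\qquad \nu=\mu/Q,\qquad\tau=2\pi/\nu,
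$$

where $Q$ is the largest integer for which $\nu\ge\max(5BJ,\Lambda\delta)$. With $m=\lceil90/(\delta\tau)\rceil$, we define the amplitudes $\beta_n$ by

$$
\sum_n\beta_nz^n=\Bigg(\sum_{n=0}^{2Km-1}z^n\Bigg)\Bigg(\frac1m\sum_{n=0}^{m-1}z^n\Bigg)^{K}.\tag{5}
$$

This is a flat envelope smoothed by the familiar cascade of moving averages. The elementary segment is $f_0(t)=\sin\mu t$ for $0\le t<\tau/4$, and zero otherwise. We apply

$$
f_i(t)=G\sum_n\beta_nf_0(t-n\tau),\qquad f_j(t)=(-1)^Qf_i(t-\tau/2).\tag{6}
$$

Consecutive segments are separated by a dark time $\tau/4$ for moving the beam. No individual mode enters the design, and only the overall amplitude $G\le g$ has to be calibrated.

The scaling has a simple interpretation. The force displaces a patch of radius about $J/\delta$ around its target. Coulomb forces cancel in the sum over all ions, so the summed displacement is of order $g/\delta$, as for an isolated ion. While $J/\delta\lesssim r$, the two patches interact as dipoles and accumulate a phase of order $g^2JT/(\delta^2r^3)$. The smoothing suppresses the residual motion exponentially in $K\sim\delta T$, which leads to Eq. (4). Because a whole patch shares the displacement, the target ion itself moves little.

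The proof is given in Secs. II and III of Supplementary Information. The switching rate $\nu$ above exceeds the phonon bandwidth, which can be too fast for a deflector. In Sec. IV we show that, for sufficiently distant ions, any fixed dark time can be accommodated by changing only the prefactor in Eq. (4).

*Speed limit.* We now allow both targets to be driven simultaneously by $H=H_i+H_j$, with

$$
H_l=H_l^0(t)+O_l(t)\hat y_l(t),\qquad \|O_l\|\le g.
$$

Here $H_l^0$ and $O_l$ are arbitrary Hermitian operators on the internal levels of ion $l$. This covers amplitude, phase and frequency modulation, as well as unlimited single-qubit control. We also allow the full laser coupling $O_le^{\mathrm i\eta\hat y_l}+\mathrm{h.c.}$, for any $O_l$ with $\eta\|O_l\|\le g$, in place of the linear one. The motion may start in any state that is independent of the qubits.

**Theorem 2.** *There is a constant $c>0$ such that*

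$$
|S_{ij}(t)|\lesssim Jt/r^3\qquad\text{for }0\le Jt\le cr.\tag{7}
$$

*Any drive of the above form that realizes $\exp(\pm\mathrm i\pi\sigma_x^i\sigma_x^j/4)$ with worst-case infidelity at most $1/16$ takes a time*

$$
T\gtrsim r\,\min\{(g^2J)^{-1/3},\,J^{-1}\}.\tag{8}
$$

Equation (7) is the main technical result and is proved in Sec. V. To derive Eq. (8), let $U$, $U_i$ and $U_j$ be the evolutions generated by $H$, $H_i$ and $H_j$. The product $U_iU_j$ is generated by $H_i+U_iH_jU_i^\dagger$. Two applications of Duhamel's formula therefore give

$$
\|U-U_iU_j\|\le\int_0^T\!dt\int_0^t\!dt'\,\|[H_j(t),H_i(t')]\|\le8g^2\int_0^T\!dt\int_0^t\!dt'\,|S_{ij}(t-t')|.
$$

For the full laser coupling we have used $\|[e^{\pm\mathrm i\eta\hat y_j(t)},e^{\pm\mathrm i\eta\hat y_i(t')}]\|\le2\eta^2|S_{ij}(t-t')|$.

Under $U_iU_j$, the final state of qubit $j$ does not depend on the input of qubit $i$. The ideal gate maps the two inputs $|\pm\rangle|0\rangle$ to orthogonal states of qubit $j$, so the actual outputs have trace distance at least $1/2$. Hence $\|U-U_iU_j\|\ge1/4$. By Eq. (7), either $JT>cr$ or

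$$
g^2JT^3\gtrsim r^3,\tag{9}
$$

which proves Eq. (8).

At fixed intensity and small fixed error, the two theorems show that the minimal gate time is of order $r$. Addressing one ion at a time thus costs at most a constant factor. For $g\ge J$ the theorems also agree in their dependence on $g$ and $J$, up to the logarithmic factor $K_*^{2/3}$.

The cubic dependence on $T$ in Eq. (9) is known for steps faster than the phonon hopping [7]. Our bound extends it to times proportional to $r$. In particular, the growth of the Rabi rate as $r^{3/2}$ at fixed gate time, found in Ref. [9] for one waveform, cannot be avoided by any waveform.

*Effects of micromotion.* In the pseudopotential description, in-plane micromotion with Mathieu parameter $q_{\rm M}<1$ replaces $|x|^{-3}$ in Eq. (1) by its average over an RF period,

$$
\frac1{2\pi}\int_0^{2\pi}\Big[\big(1+\tfrac12q_{\rm M}\cos\vartheta\big)^2(x^{(1)})^2+(x^{(2)})^2\Big]^{-3/2}d\vartheta .
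$$

This kernel is positive, even, smooth away from the origin, and homogeneous of degree $-3$. Our proofs use no other property of the kernel, so both theorems hold with modified constants. Micromotion also reduces the Rabi rate in a focused beam. After the recalibration demonstrated in Ref. [3], Theorem 1 applies with the smaller of the two effective values of $g$. The RF modulation of the transverse motion lies outside this description.

To sum up, we have determined how the minimal time of an entangling gate scales with distance in a 2D ion crystal, and reached this scaling with one steered beam. Theorem 1 concerns the spin-dependent-force model, which omits the carrier, higher Lamb-Dicke orders and technical noise. Our constants are not optimized and do not predict the fidelity or speed of a particular apparatus. Theorem 2 assumes a static confinement and a drive on the two targets only. The optimal dependence on $g$ for $g\ll J$, and the necessity of the logarithmic factor, remain open.

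---

# Supplementary Information

## I. Coulomb sums in a nonperiodic crystal

We set $J=1$. The index $l$ denotes either target, $\mathbf e_l$ is the unit vector on that ion, and $\|\cdot\|$ is the Euclidean or operator norm. Discs of radius $1/2$ around the ions do not overlap, so at most $4R^2+4R$ other ions lie within distance $R$ of a given ion. It follows that

$$
1\le B\le18,\qquad\sum_{q:\,r_{pq}\ge R}r_{pq}^{-3}\lesssim\frac1R,\qquad\sum_{q:\,0<r_{pq}\le R}r_{pq}^{-1}\lesssim R.\tag{S1}
$$

We often bound a matrix norm by the largest absolute row or column sum. The eigenvalues of $L$ satisfy $0\le\lambda_k\le2B$, and (A) gives

$$
\omega_k\ge\omega_0/\sqrt5,\qquad\lambda_k\le\omega_0-\omega_k\le2\lambda_k.\tag{S2}
$$

Fix a smooth radial cutoff $0\le\zeta\le1$ that equals $1$ for $|x|\le1/2$ and $0$ for $|x|\ge1$. The function $\varphi_l(x)=\zeta(3(x-x_l)/r)$ equals $1$ within $r/6$ of target $l$ and vanishes beyond $r/3$.

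We call $u$ a *test function* if it is supported in a disc of radius $r$ and if $|u|$, $r|\nabla u|$ and $r^2|\nabla^2u|$ are at most $1$. We identify a function with its values on the ions, so a test function has $\|u\|\lesssim r$. The next lemma is a discrete form of a standard singular-integral estimate [14].

**Lemma 1.** *(a) Let $X$ be a Cartesian coordinate. The matrix $V_\rho$ with zero diagonal and entries $(X_p-X_q)\,r_{pq}^{-3}\,\zeta((x_p-x_q)/\rho)$ satisfies $\|V_\rho\|\lesssim1$ for all $\rho>0$. (b) Every test function satisfies $\|Lu\|\lesssim1$.*

*Proof.* (a) The matrix vanishes for $\rho\le1$. Otherwise choose an integer $n$ with $\rho'=2^{-n}\rho\in(1/2,1]$. The entries are then $w(x_p-x_q)$, where

$$
w(x)=X|x|^{-3}[\zeta(x/\rho)-\zeta(x/\rho')],\qquad|\nabla w|\lesssim(1+|x|)^{-3}.
$$

This function is a sum of terms $R^{-2}w_0(x/R)$ over $R=\rho,\rho/2,\dots,2\rho'$, with a fixed smooth, odd, compactly supported $w_0$. The Fourier transform obeys $|\hat w_0(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$. Hence $\hat w$ is uniformly bounded, and so is convolution with $w$ on $L^2(\mathbb R^2)$.

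Between the normalized indicator functions of the discs of radius $1/2$, this convolution has matrix elements $(\pi/4)w(x_p-x_q)+O[(1+r_{pq})^{-3}]$. The error matrix is bounded by Eq. (S1), which proves (a).

(b) Split the weights $r_{pq}^{-3}$ in Eq. (1) with the factor $\zeta((x_p-x_q)/r)$. The long-range operator has norm $\lesssim1/r$ and contributes $\lesssim1$.

The short-range part of $(Lu)_p$ vanishes outside the concentric disc of radius $2r$. Inside that disc, Taylor's formula and Eq. (S1) give $\sum_X\partial_Xu(x_p)(V_r\mathbf 1)_p+O(1/r)$, where $\mathbf 1$ is the indicator of the concentric disc of radius $3r$. These discs contain $\lesssim r^2$ ions, so both terms have norm $\lesssim1$. ∎

## II. Phonon modes near the band edge

The matrix $-L$ generates a random walk on the ions. Thus $e^{-tL}$ has nonnegative entries and unit column sums. Its entries can only decrease if the off-diagonal couplings are weakened at fixed diagonal. Estimates for such walks are known on spaces with regular volume growth [15]. We derive the ones we need from the local assumption (B), following Nash's method [16]. Define $\Gamma(s)=[(s+L)^{-1}]_{ij}$.

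**Lemma 2.** *For $0<t\le r$ we have $\|e^{-tL}\mathbf e_l\|\lesssim1/t$. The function $\Gamma$ is positive and decreasing for $s>0$. For $s\ge1/r$,*

$$
[(s+L)^{-1}]_{ll}\lesssim1,\qquad[(s+L)^{-3}]_{ll}\lesssim\frac1s,\qquad\Gamma(s)\gtrsim\frac1{s^2r^3}.\tag{S3}
$$

*Proof.* Put $x_l=0$ and $h=e^{-tL}\mathbf e_l$, and define

$$
I_0=\sum_ph_p^2,\qquad I_3=\sum_p|x_p|^3h_p^2,\qquad Y=\sup_{0<t\le r}I_3(t)/t .
$$

The number $Y$ is finite because $N$ is finite and $I_3(0)=0$. We also have $-\dot I_0=\sum_{p\ne q}(h_p-h_q)^2/r_{pq}^3$.

For $|x_p|\le\kappa r$ and $R\le\kappa r$, let $\bar h_p$ be the mean of $h$ over the ions within $R$ of $p$. Summing over these $p$, assumption (B) gives

$$
\sum_p(h_p-\bar h_p)^2\le-\frac R\kappa\dot I_0,\qquad\bar h_p\le\frac1{\kappa R^2},\qquad\sum_p\bar h_p\lesssim1 .
$$

Therefore $I_0\le-(2R/\kappa)\dot I_0+C/R^2+I_3/(\kappa r)^3$. The choice $R=\kappa t/6$ yields $d(t^3I_0)/dt\lesssim1+Y$, so $I_0\lesssim(1+Y)/t^2$.

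Next let $\chi_p=|x_p|^{3/2}$ and $R_{pq}=\max(|x_p|,|x_q|)$. Differentiation gives

$$
\dot I_3=\sum_{p\ne q}\frac{(\chi_p-\chi_q)^2h_ph_q-(\chi_ph_p-\chi_qh_q)^2}{r_{pq}^3}\le\frac94\sum_{p\ne q}\frac{R_{pq}}{r_{pq}}h_ph_q .
$$

Take $0<\vartheta\le1/2$. Pairs with $r_{pq}>\vartheta R_{pq}$ contribute $\lesssim1/\vartheta$. For the other pairs, $|x_p|$ and $|x_q|$ differ by at most a factor of two. By $2h_ph_q\le h_p^2+h_q^2$, Eq. (S1) and Hölder's inequality, they contribute

$$
\lesssim\vartheta\sum_p|x_p|^2h_p^2\le\vartheta I_3^{2/3}I_0^{1/3}\lesssim\vartheta(1+Y).
$$

Thus $Y\le C/\vartheta+C\vartheta(1+Y)$, and a small constant $\vartheta$ gives $Y\lesssim1$. This proves the first claim.

Since $(e^{-tL})_{ll}=I_0(t/2)$ is nonincreasing, it is $\lesssim\min(1,t^{-2})+r^{-2}$ for all $t$. Integration against $e^{-st}$ and $t^2e^{-st}/2$ gives the two upper bounds in Eq. (S3).

For the lower bound, remove all couplings that cross the circle of radius $r/3$ around either target, keeping the diagonal of $L$. Let $h^l$ be the resulting evolution of $\mathbf e_l$, so that $0\le h^l\le h$ and

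$$
\frac d{dt}\langle\varphi_l,h^l\rangle=-\langle L\varphi_l,h^l\rangle .
$$

Within $r/12$ of the target, $|L\varphi_l|\lesssim1/r$. Outside this disc, $h$ has norm $\lesssim(I_3/r^3)^{1/2}\lesssim1/r$, while $\|L\varphi_l\|\lesssim1$ by Lemma 1. The derivative is therefore $O(1/r)$, and $\sum_ph_p^l\ge1/2$ for $t\le c'r$ with some constant $c'>0$.

Now expand $e^{-tL}$ in the removed couplings. All terms are nonnegative, and the first-order term gives $(e^{-tL})_{ij}\ge t/[4(5r/3)^3]$ for $t\le c'r$. The remaining claims follow from $\Gamma(s)=\int_0^\infty e^{-st}(e^{-tL})_{ij}\,dt$. ∎

## III. Amplitude-modulated gate design

We now prove Theorem 1. For the moment, take any integer $K\ge2$, any $\Lambda\ge60$ and any $\delta\in[1/r,\omega_0/\Lambda]$. Assumption (A) ensures $Q\ge1$.

Set $\gamma=1/(m\tau)$, which lies between $\delta/91$ and $\delta/90$. Equation (5) convolves a rectangle with a probability distribution. Hence $0\le\beta_n\le1$, the total variation of $\beta_n$ is at most $2$, and

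$$
T\le3Km\tau\lesssim K/\delta.\tag{S4}
$$

*Spectrum of the force.* Let $\theta=(\omega-\mu)\tau$, $\Delta=|\omega-\mu|$ and $F(\omega)=\int f_0e^{\mathrm i\omega t}dt$. Both forces have the power spectrum

$$
P(\omega)=G^2F(\omega)F(-\omega)\left[\frac{\sin Km\theta}{\sin(\theta/2)}\right]^2\left[\frac{\sin(m\theta/2)}{m\sin(\theta/2)}\right]^{2K},\tag{S5}
$$

which is an entire function of $\omega$.

We call $\mu-3\nu/4\le\operatorname{Re}\omega\le\mu+\nu/4$, $|\operatorname{Im}\omega|\le\gamma$ the *main zone*. In this zone $|F(\pm\omega)|\lesssim\tau$ and $|\sin(\theta/2)|\ge|\theta|/7$. The two numerators in Eq. (S5) are bounded by $e^K$ and $e^{1/2}$. Since $m|\theta|\ge90\Delta/\delta$ and $7e^{5/2}<90$, we obtain for $\Delta\ge\delta$

$$
|P(\omega)|\lesssim\frac{G^2}{\Delta^2}\left(\frac{\delta}{e\Delta}\right)^{2K}\le G^2e^{-2K}\frac{\delta^4}{\Delta^6}.\tag{S6}
$$

Define $s(\omega)=(\omega^2-\omega_0^2)/(2\omega_0)$, so that $s(\omega_k)=-\lambda_k\ge-0.4\nu$. From $\nu\le\mu\le1.04\,\omega_0$ we find

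$$
s(\omega)\le-0.44\nu\qquad\text{for }0\le\omega\le\omega_0-0.7\nu.\tag{S7}
$$

All modes therefore lie in $(\omega_0-0.7\nu,\omega_0]$. They are inside the main zone and at least $\delta$ above its lower end.

*Residual excitation.* By Eq. (S2), $\mu-\omega_k\ge2\delta+\lambda_k$. Equations (S6) and (S3) give

$$
\sum_{lk}|\alpha_{lk}|^2\lesssim G^2e^{-2K}\delta\sum_{lk}\frac{b_{lk}^2}{(\delta+\lambda_k)^3}\lesssim G^2e^{-2K}.\tag{S8}
$$

At intermediate times, summation by parts over the completed segments gives $|\alpha_{lk}(t)|\lesssim G|b_{lk}|/(\delta+\lambda_k)$. An unfinished segment contributes $\lesssim G\tau|b_{lk}|$, which obeys the same bound. The Cauchy-Schwarz inequality and the first estimate in Eq. (S3) then bound the shift of either target by $CG$.

*Two-qubit phase.* The Fourier transform of $\sin(\omega_k|t|)/\omega_k$ is the principal value of $2/(\omega_k^2-\omega^2)$. Equation (3) becomes

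$$
-\Theta=\frac1\pi\,\mathrm{PV}\!\int_0^\infty P(\omega)\cos(\theta/2)\,\Gamma(s(\omega))\,d\omega .\tag{S9}
$$

Write $s_0=s(\mu)\in[2\delta,4\delta]$ and $\Gamma_0=\Gamma(s_0)\gtrsim1/(\delta^2r^3)$. We divide the integral into three parts.

(i) On $[\mu-\delta,\mu+\nu/4]$ the integrand is nonnegative. Consider the subinterval $[\mu-\gamma/K,\mu]$, where $|\theta|\le1/(Km)$. Here $|F|\ge\tau/16$, because $\operatorname{Im}F(\mu)=\tau/8$ and $|F'|\le\tau^2/32$. The first bracket in Eq. (S5) is at least $Km$, and the second is at least $1-1/(24K^2)$. Thus $P\gtrsim G^2K^2/\gamma^2$ and $\Gamma\ge\Gamma_0$ on this subinterval. Part (i) is $\gtrsim G^2K\Gamma_0/\delta$.

(ii) Outside the main zone we have $|s+B|\ge0.24\nu\ge1.2B$. This follows from Eq. (S7) below the zone and from $s\ge\nu/4$ above it. The symmetric matrix $B-L$ has nonnegative entries and row sums $B$. Any path of $n$ steps from $i$ to $j$ contains a step of length at least $r/n$, so $[(B-L)^n]_{ij}\le n^4B^{n-1}/r^3$. Therefore

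$$
|\Gamma(s)|\le\frac1{r^3}\sum_{n\ge1}\frac{n^4B^{n-1}}{|s+B|^{n+1}}\lesssim\frac1{\nu^2r^3}\lesssim\frac{\Gamma_0}{\Lambda^2}.\tag{S10}
$$

Parseval's identity gives $\int_0^\infty P\,d\omega\le\pi G^2T$. Part (ii) thus has magnitude $\lesssim\Lambda^{-2}G^2K\Gamma_0/\delta$.

(iii) The interval $[\mu-3\nu/4,\mu-\delta]$ contains all the poles, which are simple and have real residues. The principal value is the real part of the integral along the other three sides of the rectangle of height $\gamma$ above this interval.

On this contour $\Delta\ge\delta$, $|s-s_0|\lesssim\Delta$ and $|s+\lambda_k|\gtrsim\delta$. Hence $s_0+\lambda_k\lesssim(\Delta/\delta)|s+\lambda_k|$. We use the identity

$$
\frac1{s+\lambda}=\frac{2-s/s_0}{s_0+\lambda}+\frac{s/s_0-1}{2s_0+\lambda}+\frac{(s-s_0)(s-2s_0)}{(s+\lambda)(s_0+\lambda)(2s_0+\lambda)} .
$$

Set $\lambda=\lambda_k$, multiply by $b_{ik}b_{jk}$ and sum over $k$. With $0<\Gamma(2s_0)\le\Gamma_0$ and Eq. (S3), this gives

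$$
|\Gamma(s)|\lesssim\frac\Delta\delta\Gamma_0+\frac{\Delta^3}\delta\sum_k\frac{|b_{ik}b_{jk}|}{(s_0+\lambda_k)^3}\lesssim\frac\Delta\delta\Gamma_0+\frac{\Delta^3}{\delta^2}.
$$

By Eq. (S6), part (iii) has magnitude $\lesssim G^2e^{-2K}(\Gamma_0/\delta+1)$.

*Choice of parameters.* None of the implied constants depends on $\Lambda$, $K$ or $\delta$. Fix $\Lambda$ so large that part (ii) is at most half of part (i). For $K$ above a constant, we then have

$$
-\Theta\ge G^2\left[\frac{c_1K}{(\delta r)^3}-Ce^{-2K}\right]
$$

with some $c_1(\kappa)>0$.

Take $K=\lceil C_1K_*\rceil$ with a large constant $C_1$, and $\delta=(c_1Kg^2)^{1/3}/r$. The term $g^{-2}$ in $K_*$ ensures $\delta\ge1/r$, and the hypothesis on $\omega_0r$ ensures $\delta\le\omega_0/\Lambda$. The logarithmic term makes Eq. (S8) smaller than $\varepsilon/2$ and gives $Cg^2e^{-2K}\le1/5$.

At $G=g$ we thus have $-\Theta\ge4/5>\pi/4$. Since $\Theta\propto G^2$, a smaller amplitude gives exactly $\Theta=-\pi/4$. Equation (S4) yields Eq. (4). Finally, $\nu\lesssim1+\delta$ and $T\gtrsim K/\delta$, so the number of segments is at most $6Km\lesssim T+K$. ∎

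## IV. Alternating gates with slow beam switching

**Proposition.** *Fix $\omega_0/J$, $g/J$, $\varepsilon$ and any integer $Q\ge1$. For all $r$ above a threshold that does not depend on $N$, there is an alternating gate with dark time at least $\pi Q/(2\mu)$, phase $\Theta=-\pi/4$ and residual excitation at most $\varepsilon$. It obeys Eq. (4) with a constant that depends on $\kappa$ and $Q$.*

*Proof.* The harmonics $n\nu$ with $n<Q$ may now fall inside the phonon band, so we remove them from the elementary segment. Take a smooth bump $\phi\ge0$ supported in $(0,1/(4Q))$, and set

$$
f_0(t)\propto\prod_{n=0}^{Q-1}(\partial_t^2+n^2\nu^2)^2\,\phi(t/\tau),\qquad\max|f_0|=1 .
$$

Then $|F(\mu)|\gtrsim\tau$ with a constant depending on $Q$, and $F$ has zeros of order at least two at $\pm n\nu$ for $n<Q$.

As $r$ grows, $K$ stays fixed and $\delta\to0$. Part (i) and the estimates within the main zone hold as before, with constants depending on $Q$. Above the zone $s\ge\nu/4$, so the series in Eq. (S10) is $O(r^{-3})=O(\delta^2\Gamma_0)$, which is negligible compared with part (i).

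The frequencies below the main zone are covered by its translates around the harmonics $n\nu$. With $\Delta_n=|\omega-n\nu|$, Eq. (S5) and the zeros of $F$ give

$$
|P|=O\big[\Delta_n^2\min(1,\delta/\Delta_n)^4\big]
$$

in each translate. Modes there add $O(\delta^2)$ to the residual excitation.

For the phase, extend the rectangle of part (iii) down to $\omega=0$. On the added contour $|\Gamma|=O(1/\delta)$ and $\int|P|\,|d\omega|=O(\delta^3)$, so the phase changes by $O(\delta^2)$. For large $r$, both corrections fit within the margins left in Sec. III. ∎

## V. Response between distant ions

We prove Eq. (7) by restoring the couplings one length scale at a time, a strategy used for long-range Lieb-Robinson bounds [17]. Two further facts allow us to treat the threshold exponent and to obtain a pointwise bound. Lemma 1 makes the propagation velocity independent of the coupling range. Lemma 4 shows that smooth spatial sums of the response stay bounded in the time average.

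Let $L_\rho$ be $L$ with its off-diagonal entries multiplied by $\zeta((x_p-x_q)/\rho)$ and its diagonal unchanged, with $L_\infty=L$. Then $0\le L_\rho\le2B$ and $\|L_\rho-L\|\lesssim1/\rho$. Entrywise, $0\le e^{-tL_\rho}\le e^{-tL}$.

Let $S_\rho$ be the corresponding response matrix. Equation (S2) holds for $L_\rho$ as well, so $\|S_\rho(t)\|\le\sqrt5$. Duhamel's formula reads

$$
S_\rho(t)-S_{\rho'}(t)=2\int_0^tS_\rho(t-t')(L_\rho-L_{\rho'})S_{\rho'}(t')\,dt'.\tag{S11}
$$

Let $\Pi_a$ project onto the ions outside the square of half-side $a$ centered on target $l$.

**Lemma 3.** *There is a constant $v\ge1$ such that, for all finite $\rho$,*

$$
\|\Pi_{a'}S_\rho(t)(1-\Pi_a)\|\lesssim e^{-(a'-a-vt)/\rho}.
$$

*Proof.* We use an exponential weight as in Ref. [18]. Let $X$ be plus or minus a coordinate measured from the target. Then $e^{X/\rho}L_\rho e^{-X/\rho}-L_\rho$ equals $-V_\rho/\rho$ plus a matrix with entries $O(\rho^{-2}r_{pq}^{-1})$ for $0<r_{pq}\le\rho$. Its norm is $\lesssim1/\rho$ by Lemma 1 and Eq. (S1).

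Equation (S11) remains valid with the conjugated matrix in place of $L_{\rho'}$. Grönwall's inequality then gives $\|e^{X/\rho}S_\rho(t)e^{-X/\rho}\|\le\sqrt5\,e^{vt/\rho}$. The claim follows by covering the exterior of the square with four half-planes. ∎

From now on fix $0<T\le r/(20v)$, and write $\operatorname{rms}\Phi=(T^{-1}\int_0^T|\Phi|^2dt)^{1/2}$.

**Lemma 4.** *For every vector $u$ and $0<\rho\le\infty$,*

$$
\operatorname{rms}\langle u,S_\rho(t)\mathbf e_l\rangle\lesssim\max_p|u_p|+\|L_\rho u\|.
$$

*For a test function, the right-hand side is $\lesssim1+r/\rho$.*

*Proof.* We may take $u$ real. In this proof the modes are those of $L_\rho$. Set $\tilde u_k=\sum_pb_{pk}u_p$ and $\delta_k=\omega_0-\omega_k\in[\lambda_k,2\lambda_k]$. The quantity to be bounded is the imaginary part of $e^{\mathrm i\omega_0t}\Phi(t)$, where

$$
\Phi(t)=\sum_k\tilde u_kb_{lk}\frac{\omega_0}{\omega_k}e^{-\mathrm i\delta_kt}.
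$$

For $\lambda\ge1/r$, Lemma 2 gives

$$
\sum_{\lambda_k\le\lambda}b_{lk}^2\le e^2\|e^{-L_\rho/\lambda}\mathbf e_l\|^2\lesssim\min(1,\lambda^2).\tag{S12}
$$

Compare $\Phi$ with $\Phi_*=\langle u,e^{-TL_\rho}\mathbf e_l\rangle$, which obeys $|\Phi_*|\le\max_p|u_p|$. For modes with $\delta_k\le1/T$ and for $0\le t\le T$,

$$
\left|\frac{\omega_0}{\omega_k}e^{-\mathrm i\delta_kt}-e^{-T\lambda_k}\right|\lesssim(1+T)\lambda_k .
$$

By Eq. (S12), these modes contribute $\lesssim\|L_\rho u\|$ to $\Phi-\Phi_*$. The other modes contribute at most $2T\|L_\rho u\|\,\|e^{-TL_\rho}\mathbf e_l\|\lesssim\|L_\rho u\|$ to $\Phi_*$.

It remains to bound their contribution to $\Phi$. Let $\Phi_n$ be the sum over the shell $2^n<T\delta_k\le2^{n+1}$, for $n\ge0$. Equation (S12) gives, for all real $t$,

$$
|\Phi_n(t)|^2\lesssim\sum_{k\in\text{shell }n}\lambda_k^2\tilde u_k^2 .
$$

The weight $[\sin(t/2T)/(t/2T)]^2$ exceeds $1/2$ on $[0,T]$, has integral $2\pi T$, and has Fourier support in $[-1/T,1/T]$. Nonadjacent shells are orthogonal with respect to this weight. Hence $\int_0^T|\sum_n\Phi_n|^2dt\lesssim T\|L_\rho u\|^2$, which proves the first claim. The second follows from Lemma 1 and $\|u\|\lesssim r$. ∎

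Now choose the ranges $\rho_{-1}=\infty$ and $\rho_n=2^{-n}r/160$ for $n\ge0$. Define

$$
\psi_n^l(t)=S_{\rho_n}(t)\mathbf e_l,\qquad Z_n=L_{\rho_n}-L_{\rho_{n+1}} .
$$

The matrix $Z_n$ has norm $\lesssim2^n/r$. Its entries are $z_n(x_p-x_q)$, with the smooth kernel $z_n(x)=|x|^{-3}[\zeta(x/\rho_{n+1})-\zeta(x/\rho_n)]$.

**Lemma 5.** *For $n\ge-1$ and $n'\in\{n,n+1\}$,*

$$
\operatorname{rms}\|Z_n\varphi_l\psi_{n'}^l\|\lesssim\frac{2^{6n}}{r^2},\qquad\sup_{t\le T}\|(1-\varphi_l)\psi_n^l\|\lesssim\frac{e^{-n^2/2}}r.\tag{S13}
$$

*Proof.* The function $x\mapsto z_n(x_p-x)\varphi_l(x)$ is a test function times a factor $\lesssim2^{5n}(r+r_{pl})^{-3}$. Lemma 4 therefore bounds the rms of the $p$th entry of $Z_n\varphi_l\psi_{n'}^l$ by $C2^{6n}(r+r_{pl})^{-3}$. Summing the squares over $p$ gives the first estimate.

For the second, define for $n\ge0$

$$
a_n=\sum_{n'\ge n}(n'^2+1)\rho_{n'},\qquad E_n=\sup_{t\le T}\|\Pi_{vt+a_n}\psi_n^l(t)\| .
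$$

Note that $a_n\le a_0=r/20$. Also $E_n=0$ once $\rho_n\le1$, because $L_{\rho_n}$ is then diagonal.

Apply Eq. (S11) to $\psi_n^l-\psi_{n+1}^l$, and split the source $Z_n\psi_{n+1}^l(t')$ at the square of half-side $vt'+a_{n+1}+\rho_n$. Since $Z_n$ has range $\rho_n$, the outer part has norm $\lesssim2^nE_{n+1}/r$.

The inner part involves only ions in the square of half-side $17r/160$, where $\varphi_l=1$. It is thus bounded by the first estimate in Eq. (S13). By Lemma 3, it reaches the exterior of the square of half-side $vt+a_n$ with an attenuation $\lesssim e^{-n^2}$. Using $T\le r$, we find

$$
E_n\le C2^nE_{n+1}+C2^{6n}e^{-n^2}/r .
$$

Since $\ln2<1$, iteration gives

$$
rE_n\le\sum_{n'\ge n}C^{n'+1}2^{n'^2/2+6n'}e^{-n'^2}\lesssim e^{-n^2/2}.
$$

The function $1-\varphi_l$ vanishes inside all these squares, so the second estimate holds for $n\ge0$.

For $n=-1$, write $\psi_0^l=\varphi_l\psi_0^l+(1-\varphi_l)\psi_0^l$. The estimates already proved give $\operatorname{rms}\|Z_{-1}\psi_0^l\|\lesssim r^{-2}$. Equation (S11) then yields $\|\psi_{-1}^l-\psi_0^l\|\lesssim T/r^2\le1/r$. ∎

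*Proof of Eq. (7).* The matrix $S_{\rho_n}$ is diagonal for large $n$. Summing Eq. (S11) over the scales gives

$$
S_{ij}(T)=2\sum_{n\ge-1}\int_0^T\big\langle\psi_n^j(T-t),\,Z_n\psi_{n+1}^i(t)\big\rangle\,dt .
$$

Split each vector $\psi^l$ into its near part $\varphi_l\psi^l$ and its far part $(1-\varphi_l)\psi^l$. By Lemma 5 and $\|Z_n\|\lesssim2^n/r$, the terms that contain at least one far part add up to

$$
\lesssim\frac T{r^3}\sum_{n\ge-1}2^{6n}e^{-n^2/2}\lesssim\frac T{r^3}.
$$

The two near parts are at least $r/3$ apart, so only $Z_{-1}$ connects them. Its kernel is $r^{-3}z(x/r)$ with the fixed function $z(x)=|x|^{-3}[\zeta(160x)-1]$. This function and all its derivatives are integrable. Hence $z(x)=\int\hat z(\xi)e^{\mathrm i\xi\cdot x}d^2\xi$, where $\hat z$ is bounded and decays faster than any power.

For each $\xi$, the matrix element factorizes into one overlap for each target, taken with $\varphi_l(x)e^{\pm\mathrm i\xi\cdot x/r}$. These are test functions up to a factor $\lesssim(1+|\xi|)^2$. Lemma 4 and the Cauchy-Schwarz inequality in time bound the remaining term by

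$$
\frac{CT}{r^3}\int|\hat z(\xi)|(1+|\xi|)^4\,d^2\xi\lesssim\frac T{r^3}.
$$

Thus $|S_{ij}(T)|\lesssim T/r^3$ for every $T\le r/(20v)$. This is Eq. (7), and it completes the proof of Theorem 2. ∎
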